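\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
{\bf ON THE NUMBER OF INTEGERS WITH THE SAME BINARY DIGIT SUM\\ AS THEIR SQUARES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\noindent
Let $s(n)$ be the number of ones in the binary expansion of $n$. Melfi asked how many $n\le N$ satisfy $s(n^2)=s(n)$, and conjectured that the count grows with exponent $\log_2(27/16)=0.7548\ldots$. The best lower bound so far, due to Hare, Laishram and Stoll, has exponent $1/19=0.0526\ldots$. We prove that there are more than $N^{0.68}$ solutions for all large $N$. The proof constructs a random integer whose digits are biased towards one while the leading digits of its square are biased towards zero, and then obtains exact equality from a local limit theorem. The conjectured exponent remains open.

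\section{Introduction}

Squaring an integer doubles its length, so it usually about doubles the number of ones in its binary expansion. Sometimes the number of ones does not change at all:
\[
79=(1001111)_2,\qquad 79^2=(1100001100001)_2 .
\]

\begin{definition}
Let $s(n)$ be the sum of the binary digits of $n$, and let $p(N)$ be the number of positive integers $n\le N$ with $s(n^2)=s(n)$.
\end{definition}

Melfi \cite{Me} raised the problem of estimating $p(N)$. If the digits of $n$ and $n^2$ behaved like independent fair bits, most solutions would have two thirds of their digits equal to one, and their squares would have one third. This model led him to conjecture that $p(N)$ has order $N^\alpha/\log N$, where $\alpha=\log_2(27/16)=0.7548\ldots$. He proved that $p(N)\gg N^{1/40}$. Hare, Laishram and Stoll \cite{HLS} improved this to $p(N)\gg N^{1/19}$, which to our knowledge is still the record. Later work \cite{Al} concerns the solutions with a fixed value of $s(n)$.

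Both lower bounds come from integers whose squares split into terms that occupy disjoint ranges of digits. Most of the digits of such an integer are prescribed. We allow the terms to overlap, and obtain the following.

\begin{theorem}\label{main}
Let
\[
\gamma=\frac{51\log_2 3+5\log_2 5-70}{33}=0.68008\ldots .
\]
At least $N^{\gamma-o(1)}$ odd integers $n\le N$ satisfy $s(n^2)=s(n)$. In particular, $p(N)>N^{0.68}$ for all large $N$.
\end{theorem}

This falls short of Melfi's conjecture. It reduces the gap between the proved and conjectured lower exponents from about $0.70$ to less than $0.075$, and it gives no upper bound. Section \ref{overview} explains where the remaining loss occurs.

Several ingredients come from earlier work. Integers ending in a run of ones, with the length of the run adjusted to balance two digit sums, are used in \cite{Me}; a similar adjustment is made in \cite{HLS}. Choosing digits from the top down to control a second expansion goes back to Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS}; see also \cite{BC}. Our local limit argument has the same outline as that of Drmota, Mauduit and Rivat \cite{DMR}, and uses the moment method of Bassily and K\'atai \cite{BK}. For the exponential sum, we adapt Spiegelhofer's method \cite{Sp1,Sp2} of removing blocks of digits until a Gowers norm remains, which builds on work of Mauduit and Rivat \cite{MR}. All the estimates that we need are proved below.

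\section{Preliminaries}

The digit in position $j$ is the coefficient of $2^j$. For any integer $n$, we write $s_{[a,b)}(n)$ for the sum of the digits of $n\bmod 2^b$ in positions $a\le j<b$. We put $e(x)=e^{2\pi i x}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The binary entropy function is denoted by $H$.

Throughout, $\eps>0$ is small and $J=1/\eps$ is an integer. We use three lengths
\[
w,\qquad \lambda=100w,\qquad \ell=\lambda/\eps ,
\]
which tend to infinity with $\eps$ fixed. Implied constants are absolute when $\eps$ appears inside the $O(\cdot)$. Other implied constants, and positive constants denoted by $c$, may depend on $\eps$.

\subsection{Integers Ending in a Run of Ones}

\begin{lemma}\label{identity}
Let $m\ge1$ be odd, let $k\ge1$, and put $n=2^{k+1}m-1$. Then
\[
s(n^2)-s(n)=s\big(m^2-1-\fl{m/2^k}\big)-s(m)-s_{[0,k)}(m)+2 .
\]
\end{lemma}

\begin{proof}
We have $s(n)=k+s(m)$. Write $m=2^ka+b$ with $0<b<2^k$. Then
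\[
n^2=2^{2k+2}(m^2-1-a)+2^{k+2}(2^k-b)+1,
\]
and the three terms occupy disjoint ranges of digits. Since $b$ is odd, $s(2^k-b)=k+1-s(b)$.
\end{proof}

\subsection{Two Standard Tools}

The Fej\'er kernel $F_Q(x)=\sum_{|h|<Q}(1-|h|/Q)e(hx)$ satisfies
\begin{equation}\label{fejer}
0\le F_Q(x)\le\min\Big(Q,\frac1{4Q\|x\|^2}\Big),\qquad F_Q(x)\ge \frac Q3\quad\text{if }\|x\|\le\frac1{2Q}.
\end{equation}

Let $y_1,\dots,y_d$ be independent random variables. Let $\Phi_0,\dots,\Phi_d$ be functions of them with modulus at most $1$, such that $\Phi_i$ does not depend on $y_i$ for $1\le i\le d$. Applying the Cauchy--Schwarz inequality $d$ times gives
\begin{equation}\label{box}
|\E\,\Phi_0\Phi_1\cdots\Phi_d|^{2^d}\le \E\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}\Phi_0(y_1^{\omega_1},\dots,y_d^{\omega_d}).
\end{equation}
Here $y_i^0,y_i^1$ are independent copies of $y_i$, $|\omega|=\sum\omega_i$, and $\mathcal C$ is complex conjugation.

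\subsection{Overview of the Proof}\label{overview}

We apply Lemma \ref{identity} to a random integer $m$ with $\ell$ digits. Its lowest $k$ digits are counted twice, so we bias them more strongly than the others. They will have a proportion $4/5$ of ones, and the other digits a proportion $2/3$. The upper half of $m^2$ will have a proportion $1/3$. The lower half is left unbiased, and this is the reason that we do not reach the exponent $\alpha$.

The digit sums balance when $\frac13\ell+\frac12\ell=\frac23(\ell-k)+\frac85k$, that is, when $k=5\ell/28$. Then $n$ has about $33\ell/28$ digits. The expected number of such $m$ is about $2^{\Gamma\ell}$, where
\begin{equation}\label{Gamma}
\Gamma=\tfrac5{28}H(\tfrac45)+\tfrac{23}{28}H(\tfrac23)-\big(1-H(\tfrac13)\big)=\tfrac{33}{28}\gamma .
\end{equation}

Section 3 shows that essentially this many choices exist. It leaves the lowest $\lambda=\eps\ell$ digits of $m$ undetermined. Section 4 shows that, when these digits are chosen at random, exact equality holds with probability $\gg\ell^{-1/2}$. Two self-contained lemmas are proved in the Appendix.

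\section{Constructing the Leading Digits}

We build a number $X\in[\frac12,1)$ one block of digits at a time. A new block contributes to $X^2$ through multiplication by about $2X$, on top of an offset determined by the earlier blocks. The next lemma gives a multiplier for which most offsets leave many good choices.

Let $\rho$ be a large multiple of $15$, and put $r=\rho^2$ and $B=2^r$. For $\sigma\in\{\frac23,\frac45\}$ define
\begin{align*}
A_\sigma&=\{0\le x<B: s(x)=\sigma r\},\\
G&=\{y\in\mathbb Z: s_{[\rho,r-\rho)}(y)=(r-2\rho)/3,\ \ s_{[\rho-1,\rho)}(y)=0\}.
\end{align*}
The set $G$ has period $2^{r-\rho}$. Let $\beta$ be its density. By Stirling's formula, as $\rho\to\infty$,
\begin{equation}\label{size}
\beta|A_\sigma|=2^{(H(\sigma)+H(1/3)-1+o(1))r}.
\end{equation}

\begin{lemma}\label{hash}
If $\rho$ is large enough in terms of $\eps$, there is an integer $\theta\in[B,2B)$ with the following property. For both values of $\sigma$, and for all but at most $\eps B$ residues $z$ modulo $B$, the set
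\[
A_\sigma(z)=\{x\in A_\sigma: z+\fl{\theta x/B}\in G\}
\]
has at least $\beta|A_\sigma|/2$ elements.
\end{lemma}

The proof is in the Appendix. Fix $\rho$ and $\theta$ as in the lemma, with $\rho$ so large that $\rho\le\eps r$, that $J+6<2^{\rho-1}$, and that the $o(1)$ in \eqref{size} is at most $\eps$ in absolute value. From now on $w$ is a multiple of $r$.

We must make sure that the offsets which actually occur are typical. To do this we leave a few blocks completely random, and choose the first digits of $X$ so that one of these blocks is added to every offset. Put
\[
T=2J^2,\qquad M=\frac{\ell-\lambda}{r},\qquad \Theta=\frac12\Big(\frac\theta B+\sum_{h=J}^{2J-1}B^{-hJ}\Big).
\]
Then $\Theta$ is a multiple of $B^{-T}$ in $[\frac12,1)$. We choose blocks $x_1,\dots,x_M\in\{0,\dots,B-1\}$ in order, and write $X_j=\Theta+\sum_{i\le j}x_iB^{-i}$. If $j=gJ+i$ with $0\le i<J$, we say that $j$ lies in \emph{row} $g$ and \emph{column} $i$.

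\begin{itemize}
\item If $j>T$ and $J\mid g$, we call $j$ \emph{free}. We choose $x_j$ uniformly, independently of the earlier blocks.
\item If $j>2T$, $J\nmid g$ and $i\ne0$, we call $j$ \emph{steered}. Let $\sigma=\frac45$ if $\ell-jr<5\ell/28$, and $\sigma=\frac23$ otherwise. Put
\begin{equation}\label{offset}
z_j=\fl{B^jX_{j-T}^2}+\theta x_{j-1}+\sum_{h=J}^{2J-1}x_{j-hJ}.
\end{equation}
If $|A_\sigma(z_j)|\ge\beta|A_\sigma|/2$, we say that $j$ \emph{succeeds}, and we choose $x_j$ uniformly from $A_\sigma(z_j)$. Otherwise we choose it uniformly from $A_\sigma$.
\item In all other cases $x_j=0$.
\end{itemize}

\begin{lemma}\label{uniform}
If $j$ is steered, then $z_j$ is uniformly distributed modulo $B$.
\end{lemma}

\begin{proof}
Realize the construction with independent random variables $U_1,\dots,U_M$, so that $x_j$ is a function of $U_j$ when $j$ is free, and of $(U_j,z_j)$ when $j$ is steered. By \eqref{offset}, each row $g'$ is determined by its own variables $U$ and by the rows numbered at most $g'-J$.

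Let $j=gJ+i$, and let $g_0$ be the multiple of $J$ with $g-2J<g_0\le g-J$. The index $j_0=g_0J+i$ is free. Vary $U_{j_0}$ and keep the other variables fixed. The rows before $g_0$ and the other blocks in row $g_0$ do not change. Neither do the rows $g_0+1,\dots,g_0+J-1$. Thus $x_{j_0}$ is the only block that changes in the rows numbered at most $g-J$.

For $0<i'<i$, the formula for $z_{gJ+i'}$ involves row $g_0$ only through column $i'$. By induction on $i'$, the blocks of row $g$ before column $i$ do not change. Hence $z_j$ is the sum of $x_{j_0}$ and a quantity that does not depend on $U_{j_0}$.
\end{proof}

\begin{lemma}\label{square}
If $j$ succeeds and $X_j\le X<X_j+B^{-j}$, then $s_{[0,r)}(\fl{B^jX^2})=r/3+O(\eps r)$.
\end{lemma}

\begin{proof}
Write
\[
X^2=X_{j-T}^2+2\Theta(X_j-X_{j-T})+(X_j-X_{j-T})(X_j+X_{j-T}-2\Theta)+(X^2-X_j^2).
\]
Since $X<1$ and $X_j-\Theta<B^{-T}$, each of the last two terms lies in $[0,2B^{-j})$. The second term, multiplied by $B^j$, is
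\[
\Big(\frac\theta B+\sum_{h=J}^{2J-1}B^{-hJ}\Big)\sum_{0\le i<T}x_{j-i}B^i .
\]
Modulo $B$, this equals $\theta x_j/B+\theta x_{j-1}+\sum_hx_{j-hJ}$ plus a number in $[0,J)$. Therefore
\[
\fl{B^jX^2}\equiv z_j+\fl{\theta x_j/B}+\eta\pmod B,\qquad 0\le\eta\le J+6<2^{\rho-1}.
\]
The integer $z_j+\fl{\theta x_j/B}$ lies in $G$, so it has a zero in position $\rho-1$. Adding $\eta$ therefore leaves its digits in positions $[\rho,r-\rho)$ unchanged.
\end{proof}

Set $m_0=2^\ell X_M$. This is a random multiple of $2^\lambda$ in $[2^{\ell-1},2^\ell)$. Let $\psi$ be the continuous function on $[0,\ell]$ with $\psi(0)=0$ whose slope is $\frac45$ up to $5\ell/28$ and $\frac23$ afterwards. Thus $\psi(5\ell/28)=\ell/7$ and $\psi(\ell)=29\ell/42$. We now collect the properties that will be used later.

\begin{theorem}\label{lead}
For large $w$, the integer $m_0$ has the following properties.
\begin{enumerate}
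\item Each value of $m_0$ has probability at most $2^{-(\Gamma-O(\eps))\ell}$.
\item We always have $s_{[0,k)}(m_0)=\psi(k)+O(\eps\ell)$ for $0\le k\le\ell$.
\item On an event $\mathcal E$ of probability at least $\frac12$, determined by $m_0$, we have
\[
s(\fl{m^2/2^{\ell+\lambda}})=\ell/3+O(\eps\ell)\qquad\text{for all } m_0\le m<m_0+2^\lambda .
\]
\item There is a constant $C_\eps$ such that any $C_\eps$ consecutive positions in $[\lambda,\ell)$ include one where the digit of $m_0$ is a fair bit, independent of all higher digits.
\end{enumerate}
\end{theorem}

\begin{proof}
All but $O(\eps M)$ indices are steered. Given the earlier blocks, a steered block lies in $A_\sigma$ and takes each value with probability at most $2/(\beta|A_\sigma|)$. Together with \eqref{Gamma} and \eqref{size}, this gives parts 1 and 2.

By Lemmas \ref{hash} and \ref{uniform}, each steered index fails with probability at most $\eps$. Let $\mathcal E$ be the event that at most $2\eps M$ of them fail. Markov's inequality gives $\PP(\mathcal E)\ge\frac12$. For $X=m/2^\ell$ we have $\fl{m^2/2^{\ell+\lambda}}=\fl{B^MX^2}$, so part 3 follows from Lemma \ref{square}. The free blocks give part 4.
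\end{proof}

\section{Main Result}

Let $t$ be a uniformly random odd integer in $[0,2^\lambda)$, independent of $m_0$, and put $m=m_0+t$. Part 4 of Theorem \ref{lead} then holds for $m$ on all of $[0,\ell)$, with a larger $C_\eps$.

We first choose the length of the run of ones, as a function of $m_0$ alone. Since $m^2-m_0^2<2^{\ell+\lambda+1}$, the integer $\fl{m^2/2^{\ell+\lambda}}$ takes at most three values as $t$ varies. Let $V=V(m_0)$ be a most frequent one. On $\mathcal E$,
\[
s(V)+\frac{\ell-\lambda}2-s(m_0)=\Big(\frac13+\frac12-\frac{29}{42}\Big)\ell+O(\eps\ell)=\frac\ell7+O(\eps\ell).
\]
The left side is an integer, and $s_{[0,k)}(m_0)$ increases with $k$ in steps of at most $1$. By part 2 of Theorem \ref{lead}, we can choose $k=5\ell/28+O(\eps\ell)$ such that
\begin{equation}\label{balance}
s_{[0,k)}(m_0)=s(V)+\frac{\ell-\lambda}2-s(m_0).
\end{equation}
Outside $\mathcal E$ we take $k=\fl{5\ell/28}$. As $\eps$ is small, $k\ge\lambda$ in both cases. Define
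\[
q=1+\fl{m_0/2^k},\qquad W=m^2-q .
\]
Then $q$ depends only on $m_0$, and $1\le q\le2^\ell$. By Lemma \ref{identity}, the integer $n=2^{k+1}m-1$ satisfies
\begin{equation}\label{Delta}
\Delta:=s(n^2)-s(n)=s(W)-2s(t)-s(m_0)-s_{[0,k)}(m_0)+2 .
\end{equation}

\begin{theorem}\label{hit}
We have $\PP(\Delta=0)\gg\ell^{-1/2}$.
\end{theorem}

This implies Theorem \ref{main}. By part 1 of Theorem \ref{lead}, at least $2^{(\Gamma-O(\eps))\ell}$ values of $m$ give $\Delta=0$. They give distinct odd integers $n$, because $m$ is the odd part of $n+1$. Each of these is at most $2^{(33/28+O(\eps))\ell}$. The admissible values of $\ell$ are all large multiples of a fixed integer, so by \eqref{Gamma} there are at least $N^{\gamma-O(\eps)}$ odd solutions up to $N$ for every large $N$. Finally let $\eps\to0$.

\subsection{Some Lemmas}

Write
\[
\Delta=Z+D,\qquad\text{where } Z=s_{[0,\ell)}(W)-\ell/2 .
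\]
The following lemmas say that $D$ is often small, that $Z$ is asymptotically normal and independent of $D$, and that $\Delta$ has no periodic bias. We prove them after deducing Theorem \ref{hit}.

\begin{lemma}\label{tight}
There is a constant $C$ such that $\PP(|D|\le C\sqrt\ell)\ge\frac18$ for large $\ell$.
\end{lemma}

\begin{lemma}\label{clt}
For each fixed real $v$, we have $\E\,e(v\Delta/\sqrt\ell)=e^{-\pi^2v^2/2}\,\E\,e(vD/\sqrt\ell)+o(1)$.
\end{lemma}

\begin{lemma}\label{decay}
Uniformly for $|\phi|\le\frac12$, we have $|\E\,e(\phi\Delta)|\ll\exp(-c\phi^2\ell)+\ell^{-1}$.
\end{lemma}

\subsection{Proof of Theorem \ref{hit}}

Since $\Delta$ is an integer,
\[
\sqrt\ell\;\PP(\Delta=0)=\int_{-\sqrt\ell/2}^{\sqrt\ell/2}\E\,e(v\Delta/\sqrt\ell)\,dv .
\]
Fix $R\ge1$. By Lemma \ref{decay}, the range $|v|>R$ contributes $O(e^{-cR^2}+\ell^{-1/2})$. On $|v|\le R$ we use Lemma \ref{clt} and bounded convergence. As $R$ is arbitrary,
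\[
\sqrt\ell\;\PP(\Delta=0)=\E\int_{\mathbb R}e^{-\pi^2v^2/2}e(vD/\sqrt\ell)\,dv+o(1)=\sqrt{2/\pi}\;\E\,e^{-2D^2/\ell}+o(1).
\]
By Lemma \ref{tight}, this is bounded away from zero. \qed

\subsection{Two Facts About the Digits of $W$}

The proofs of the three lemmas use one fact for the positions just above $\ell$ and another for those below $\ell$.

\begin{fact}\label{spread}
Given $m_0$, the integer $\fl{W/2^\ell}$ lies in any prescribed residue class modulo $2^\lambda$ with probability at most $6\cdot2^{-\lambda}$. Consequently,
\begin{equation}\label{high}
\PP(\|W/2^j\|\le\delta)\ll\delta+2^{\ell-j}\qquad(\ell\le j\le\ell+\lambda).
\end{equation}
\end{fact}

\begin{proof}
Increasing $m$ by $2$ increases $W$ by more than $2^\ell$. So the $2^{\lambda-1}$ choices of $t$ give distinct values of $\fl{W/2^\ell}$. These lie among $2^{\lambda+1}+1$ consecutive integers, so each residue class contains at most three of them.
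\end{proof}

Put $Y=\fl{\ell^{1/3}}$ and write $m=m_1+t_1$, where $t_1=m\bmod 2^Y$. Then $t_1$ is a uniform odd integer below $2^Y$, independent of $m_1$. Note that $m_0$, $k$ and $q$ are functions of $m_1$. Let $\chi$ be the $1$-periodic function equal to $-1$ on $[0,\frac12)$ and to $1$ on $[\frac12,1)$. The digit of $W$ in position $j$ is $(1+\chi_j)/2$, where $\chi_j=\chi(W/2^{j+1})$.

\begin{fact}\label{equi}
Fix positive integers $A$ and $b$. Then
\begin{equation}\label{low}
\PP(\|W/2^j\|\le\ell^{-A})\ll_A\ell^{-A}\qquad(4Y\le j\le\ell),
\end{equation}
and for distinct $j_1,\dots,j_b\in[4Y,\ell)$,
\begin{equation}\label{walsh}
\E\,\big|\E(\chi_{j_1}\cdots\chi_{j_b}\mid m_1)\big|\ll_{A,b}\ell^{-A}.
\end{equation}
\end{fact}

\begin{proof}
We first show that
\begin{equation}\label{weyl}
\E\,\big|\E(e(\xi W)\mid m_1)\big|\ll2^{-cY}\qquad(2^{-\ell}\le|\xi|\le2^{-3Y}).
\end{equation}
We have $W=m_1^2-q+2m_1t_1+t_1^2$ and $|\xi t_1^2|\le2^{-Y}$. Summing a geometric series over odd $t_1$, we find that the inner expectation is $O(2^{-Y/2})$ unless $\|4\xi m_1\|\le2^{-Y/2}$.

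Choose $j\in[3Y,\ell]$ with $2^{-j}\le|\xi|<2^{1-j}$, and condition on the digits of $m$ in positions at least $j$. The exceptional event confines $m$ to $O(1)$ intervals of length $O(2^{j-Y/2})$. It therefore leaves $O(1)$ possibilities for the digits in positions $[j-Y/2,j)$. By part 4 of Theorem \ref{lead}, each has probability $O(2^{-cY})$. This proves \eqref{weyl}.

For \eqref{low}, majorize the indicator of the event by $3F_Q(W/2^j)/Q$ with $Q=\fl{\ell^A/2}$, and apply \eqref{weyl} to the nonconstant terms.

For \eqref{walsh}, let $\tilde\chi=\chi*F_Q$ with $Q=\ell^{2A}$. Then $|\tilde\chi|\le1$, and by \eqref{fejer} we have $\tilde\chi(x)=\chi(x)+O(\ell^{-A})$ unless $\|2x\|\le\ell^{-A}$. By \eqref{low}, replacing $\chi$ by $\tilde\chi$ costs $O(\ell^{-A})$. The product $\prod_i\tilde\chi(W/2^{j_i+1})$ is a combination of at most $(2Q)^b$ terms $e(\xi W)$, with coefficients of modulus at most $1$. Each $\xi$ is a multiple of $2^{-\ell}$ with $|\xi|\le2^{-3Y}$. The terms with $\xi\neq0$ are negligible by \eqref{weyl}. The terms with $\xi=0$ add up to the average of $\prod_i\tilde\chi(x/2^{j_i+1})$ over real $x\in[0,2^\ell)$. This is $O(\ell^{-A})$, since the corresponding average for $\chi$ is zero.
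\end{proof}

\subsection*{Proof of Lemma \ref{tight}}

Fix $m_0$ in $\mathcal E$. By \eqref{balance} and \eqref{Delta},
\[
D=\big(s(\fl{W/2^{\ell+\lambda}})-s(V)\big)+\big(s_{[\ell,\ell+\lambda)}(W)-\lambda/2\big)-2\big(s(t)-\lambda/2\big)+2 .
\]
With probability at least $\frac13$ we have $\fl{m^2/2^{\ell+\lambda}}=V$. Subtracting $q$ changes this integer part only if $\fl{W/2^\ell}\equiv-1\pmod{2^\lambda}$, which has probability $o(1)$ by Fact \ref{spread}. So the first bracket vanishes with probability at least $\frac13-o(1)$.

By Fact \ref{spread} and Chebyshev's inequality, the other two brackets are $O(\sqrt\ell)$ outside an event of probability $\frac1{20}$. Thus $|D|\le C\sqrt\ell$ with conditional probability at least $\frac14$. Since $\PP(\mathcal E)\ge\frac12$, the lemma follows. \qed

\subsection*{Proof of Lemma \ref{clt}}

Let $Z_1=\frac12\sum_{4Y\le j<\ell}\chi_j$, so that $Z=Z_1+O(Y)$. Expand $Z_1^b$. The terms in which every index occurs an even number of times contribute exactly as they would for independent signs. There are at most $\ell^b$ other terms, and we apply \eqref{walsh} with $A=b$ to each of them.

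It follows that each moment of $Z_1/\sqrt\ell$, conditional on $m_1$, converges in $L^1$ to the corresponding moment of a centered normal variable of variance $\frac14$. By Taylor's formula, with the remainder bounded by an even moment,
\begin{equation}\label{condclt}
\E\big(e(vZ_1/\sqrt\ell)\mid m_1\big)\to e^{-\pi^2v^2/2}\quad\text{in }L^1 .
\end{equation}

Next, $0\le W-(m_1^2-q)<2^{\ell+Y+1}$. Hence $W$ and $m_1^2-q$ have the same digits in all positions at least $\ell+2Y$, unless $\|W/2^{\ell+2Y}\|\le2^{1-Y}$. By \eqref{high}, this exception has probability $o(1)$. Also $s(t)=s(t-t_1)+O(Y)$. So there is a function $D_1$ of $m_1$ such that $D=D_1+O(Y)$ with probability $1-o(1)$. Since $Y=o(\sqrt\ell)$, the lemma follows on multiplying \eqref{condclt} by $e(vD_1/\sqrt\ell)$ and taking expectations. \qed

\subsection*{Proof of Lemma \ref{decay}}

We cut the digits of $W$ into boundedly many windows. For each window we find a random shift of $m$ that leaves it unchanged, and we use \eqref{box} to discard it. The cancellation comes from the low digits that remain.

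Put $a=60w-1$ and write
\[
m=m_*+u+2^a\tau ,
\]
where $u=m\bmod2^{25w}$ and $\tau=\fl{m/2^a}\bmod2^{4w}$. The variables $m_*,u,\tau$ are independent. Here $u$ is uniform among the odd integers below $2^{25w}$, and $\tau$ is uniform below $2^{4w}$. Given $m_*$, define for every integer $u$
\[
W(u,\tau)=(m_*+u+2^a\tau)^2-q .
\]
By \eqref{Delta},
\begin{equation}\label{Deltau}
\Delta=s(W(u,\tau))-2s_{[0,25w)}(u)+(\text{a function of $m_*$ and $\tau$}).
\end{equation}
Let $d=100J-34$ and $j_i=(64+i)w$ for $0\le i\le d$. Thus $j_0=a+1+4w$ and $j_d=\ell+30w$.

\medskip\noindent\textbf{1. The shifts.}
Let $\nu$ be the law of $2^{4w}(y'-y'')$, where $y',y''$ are independent uniform integers in $[0,2^{20w})$. Then
\[
\hat\nu(\xi):=\sum_y\nu(y)e(\xi y)=2^{-20w}F_{2^{20w}}(2^{4w}\xi)\ge0 .
\]
Given $m_*$, choose $y_1,\dots,y_d$ independently of each other and of $u,\tau$. The probability that $y_i=y$ is taken proportional to
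\begin{equation}\label{law}
\nu(y)\,F_{2^{3w}}\big(2m_*y/2^{j_i}\big)\,F_{2^{11w}}\big(2^{a+1}y/2^{j_i}\big).
\end{equation}
The function $\hat\nu$ and the coefficients of the kernels are nonnegative. So the sum of \eqref{law} over $y$ is at least the same sum with either kernel omitted, and is at least $1$. The upper bound in \eqref{fejer} now shows that, with probability $1-O(2^{-w/2})$,
\begin{equation}\label{bohr}
\|2m_*y_i/2^{j_i}\|\le2^{-5w/4},\qquad\|2^{a+1}y_i/2^{j_i}\|\le2^{-21w/4}\qquad(1\le i\le d).
\end{equation}

\medskip\noindent\textbf{2. Discarding the windows.}
Put $\tilde u=u+y_1+\dots+y_d$. The $y_i$ are even and $|y_i|<2^{24w}$. Hence the laws of $(m_*,\tilde u,\tau)$ and $(m_*,u,\tau)$ differ by $O(2^{-w})$ in total variation, and we may replace $u$ by $\tilde u$ in \eqref{Deltau}. We have
\[
W(\tilde u,\tau)-W(\tilde u-y_i,\tau)=2m_*y_i+2^{a+1}\tau y_i+O(2^{50w}).
\]
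Under \eqref{bohr}, this is within $3\cdot2^{j_{i-1}-w/4}$ of a multiple of $2^{j_i}$. The two integers therefore have the same digits in $[j_{i-1},j_i)$, unless $\|W(\tilde u,\tau)/2^{j_{i-1}}\|\le3\cdot2^{-w/4}$.

Similarly, $W(\tilde u,\tau)-W(u,\tau)=O(2^{\ell+24w})$. These two integers have the same digits in all positions at least $j_d$, unless $\|W(\tilde u,\tau)/2^{j_d}\|\ll2^{-6w}$.

Every $j_i$ lies in $[4Y,\ell]$ or in $[\ell+w,\ell+\lambda]$. By \eqref{low} and \eqref{high}, all these exceptions together have probability $O(1/\ell)$. Thus
\[
\E\,e(\phi\Delta)=\E\,\Phi_*\Phi_0\Phi_1\cdots\Phi_d+O(1/\ell),
\]
where $\Phi_*$ has modulus $1$ and depends only on $(m_*,u,\tau)$, and
\[
\Phi_0=e\big(\phi s_{[0,j_0)}(W(\tilde u,\tau))-2\phi s_{[0,25w)}(\tilde u)\big),\qquad
\Phi_i=e\big(\phi s_{[j_{i-1},j_i)}(W(\tilde u-y_i,\tau))\big).
\]
For $i\ge1$, the function $\Phi_i$ does not depend on $y_i$. Apply \eqref{box} for fixed $(m_*,u,\tau)$, and then Jensen's inequality. This gives
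\begin{equation}\label{cube}
|\E\,\Phi_*\Phi_0\cdots\Phi_d|^{2^d}\le\E\,\Big|\E_\tau\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}e\big(\phi s_{[0,j_0)}(W(u_\omega,\tau))\big)\Big|,
\end{equation}
where $u_\omega=u+\sum_iy_i^{\omega_i}$. The factors involving $s_{[0,25w)}(u_\omega)$ have dropped out because they do not depend on $\tau$.

\medskip\noindent\textbf{3. The average over $\tau$.}
Since $m_*+u_\omega\equiv u\pmod{2^{4w}}$ and $2a\ge j_0$,
\[
W(u_\omega,\tau)\equiv W(u_\omega,0)+2^{60w}u\tau\pmod{2^{64w}} .
\]
So the digits below position $60w$ do not depend on $\tau$. Put
\[
x=\fl{W(u_{\mathbf 0},0)/2^{60w}}+u\tau,\qquad b_i=\fl{m_*(y_i^1-y_i^0)/2^a}.
\]
As $u$ is odd, $x$ is uniform modulo $2^{4w}$ when $\tau$ varies. We also have
\[
W(u_\omega,0)-W(u_{\mathbf 0},0)=2m_*\sum_i\omega_i(y_i^1-y_i^0)+O(2^{50w}).
\]
Hence the digits of $W(u_\omega,\tau)$ in $[60w,64w)$ are the lowest $4w$ digits of $x+\sum_i\omega_ib_i+\eta_\omega$, where $|\eta_\omega|\le d+2$ and $\eta_\omega$ does not depend on $\tau$.

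By Lemma \ref{gowers} of the Appendix, the right side of \eqref{cube} is at most $\E\,\Psi(b_1,\dots,b_d)$. Here $\Psi:(\mathbb Z/2^w\mathbb Z)^d\to[0,1]$ is a function whose mean is $O(\exp(-c\phi^2w))$.

\medskip\noindent\textbf{4. The distribution of the $b_i$.}
Fix $m_*$ and $y_i^0$. Prescribing $b_i$ modulo $2^w$ confines $m_*y_i^1/2^{a+w}$ to an arc of length $2^{-w}$ modulo $1$. Majorize this arc by a translate of $3\cdot2^{-w}F_{2^w}$, and expand all three kernels. Since the sum of \eqref{law} is at least $1$, the probability of the arc is at most $3\cdot2^{-w}(1+R_i)$, where
\[
R_i=\sum_{0<|h_0|<2^w}\ \sum_{|h|<2^{3w}}\ \sum_{|h'|<2^{11w}}\hat\nu\big(m_*\xi_{h_0,h}+h'2^{a+1-j_i}\big),\qquad \xi_{h_0,h}=h_02^{1-61w}+h2^{1-j_i}.
\]
As $j_i\ge65w$, we have $2^{-61w}\le|\xi_{h_0,h}|\le2^{2-60w}$.

The digits of $m_*$ in positions $[25w,a)$ are fair bits, independent of each other and of its other digits. As they vary, $2^{4w}m_*\xi_{h_0,h}$ runs through an arithmetic progression of total length at least $1$, with step at most $2^{2-31w}$. Modulo $1$, any arc of length $2^{-20w}$ contains a proportion $O(2^{-20w})$ of this progression. By \eqref{fejer}, each term of $R_i$ therefore has expectation $O(2^{-20w})$, and so $\E R_i\ll2^{-5w}$.

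Thus, outside a set of $m_*$ of probability $O(2^{-5w})$, every $R_i$ is at most $1$. The $b_i$ are independent given $m_*$, so $(b_1,\dots,b_d)$ then takes each value modulo $2^w$ with probability at most $6^d2^{-dw}$. It follows that the right side of \eqref{cube} is $\ll\exp(-c\phi^2w)+2^{-5w}$. Since $d$ and $\ell/w$ depend only on $\eps$, taking $2^d$-th roots completes the proof. \qed

\section{Appendix}

The first proof is a second moment argument of the kind used for projection theorems \cite{Ka}. Its implied constants are absolute.

\begin{proof}[Proof of Lemma \ref{hash}]
Choose integers $\theta\in[B,2B)$ and $z\in[0,B)$ uniformly and independently. Then $|A_\sigma(z)|$ has mean $\mu=\beta|A_\sigma|$, and $\mu\to\infty$ as $\rho\to\infty$ by \eqref{size}. It suffices to show that its second moment is $(1+o(1))\mu^2$. Chebyshev's inequality and averaging over $\theta$ then give one $\theta$ that works for both values of $\sigma$.

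Let $x\ne x'$ lie in $A_\sigma$, and put $\delta=|x-x'|/B$. Let $y=z+\fl{\theta x/B}$ and $y'=z+\fl{\theta x'/B}$. Modulo $B$, the integer $y$ is uniform and independent of $\theta$. Fix its value. Then $y'$ is within distance $1$ of $y+\theta(x'-x)/B$, which runs through an arithmetic progression with $B$ terms and step $\delta<1$. We bound the probability that $y'\in G$.

Suppose first that $\delta\ge2^{-\rho/2}$. The progression spans about $\delta2^\rho\ge2^{\rho/2}$ periods of $G$. The set $G$ is a union of runs of $2^{\rho-1}$ consecutive integers, and at most $(2^{\rho-1}+O(1))/\delta$ terms lie within distance $1$ of any run. So the probability is at most $\beta(1+O(2^{-\rho/2}))$.

Otherwise $2^{-i-1}\le\delta<2^{-i}$ for some $i$ with $\fl{\rho/2}\le i<r$. Consider the product measure on $[0,B)$ whose digits in $[\rho,r-\rho)$ equal one with probability $\frac13$ and whose other digits are fair. It is constant on $G\cap[0,B)$ and gives this set mass at least $1/(2r+2)$. It gives mass at most $(2/3)^i$ to each choice of the leading $i$ digits. Hence any interval of length $O(2^{r-i})$ contains $O(r\beta B(2/3)^i)$ elements of $G$. Now $y'$ lies in such an interval and takes each value for $O(2^i)$ choices of $\theta$. So the probability is $O(r\beta(4/3)^i)$.

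In the same way, the uniform measure on $A_\sigma$ is at most $r+1$ times the product measure with digit probability $\sigma$. Since $\sigma^2+(1-\sigma)^2\le\frac{17}{25}$, the proportion of pairs with $\delta<2^{-i}$ is $O(r^2(17/25)^i)$. Altogether the second moment is at most
\[
\mu+\mu^2\Big(1+O(2^{-\rho/2})+O\Big(r^3\sum_{i\ge\fl{\rho/2}}(68/75)^i\Big)\Big)=(1+o(1))\mu^2 . \qedhere
\]
\end{proof}

The last lemma is a version of the Gowers norm estimates for the digit sum in \cite{Ko,DS} that tolerates bounded errors in the shifts.

\begin{lemma}\label{gowers}
Let $d\ge1$ and $|\phi|\le\frac12$. There is a function $\Psi:(\mathbb Z/2^w\mathbb Z)^d\to[0,1]$ such that, for all integers $b_1,\dots,b_d$ and all integers $\eta_\omega$ with $|\eta_\omega|\le d+2$,
\[
\Big|2^{-4w}\sum_{0\le x<2^{4w}}e\Big(\phi\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}s_{[0,4w)}\Big(x+\sum_i\omega_ib_i+\eta_\omega\Big)\Big)\Big|\le\Psi(b_1,\dots,b_d).
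\]
The mean of $\Psi$ is $O_d(\exp(-c_d\phi^2w))$, where $c_d>0$.
\end{lemma}

\begin{proof}
Fix $g$ with $2^g>2d+3$, and put $L=g+d+2$. Take $\fl{w/L}$ disjoint blocks of $L$ consecutive positions in $[0,w)$. Call a block \emph{good} if the digits of each $b_i$ in it spell the number $2^{g+i}$, and those of $x$ spell $2^g+\zeta2^{g+1}$ with $\zeta\in\{0,1\}$.

Identify $\omega$ with the integer $\sum_i\omega_i2^{i-1}\in[0,2^d)$. In the sum $x+\sum_i\omega_ib_i+\eta_\omega$, the carry $\kappa_\omega$ entering a block satisfies $|\kappa_\omega|\le2d+3$. In a good block the total is
\[
(2^g+\kappa_\omega)+2^{g+1}(\zeta+\omega),\qquad 0<2^g+\kappa_\omega<2^{g+1}.
\]
This lies in $[0,2^L)$, so no carry leaves the block. Changing $\zeta$ from $0$ to $1$ therefore changes the alternating sum of digit sums by
\[
\sum_\omega(-1)^{s(\omega)}\big(s(\omega+1)-s(\omega)\big)
=\sum_\omega(-1)^{s(\omega)}\Big(1-\sum_{j=1}^d\mathbf 1_{2^j\mid\omega+1}\Big)=-(-1)^d ,
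\]
since only the term $j=d$ survives the summation over $\omega$.

Fix the $b_i$, and condition on the set of good blocks and on all digits of $x$ other than their bits $\zeta$. These bits are then independent and fair. So we may take $\Psi$ to be the average over $x$ of $(\cos\pi\phi)^K$, where $K$ is the number of good blocks.

When the $b_i$ are also uniform, the blocks are good independently, each with probability $\pi_0=2^{1-L(d+1)}$. The mean of $\Psi$ is thus $\big(1-\pi_0(1-\cos\pi\phi)\big)^{\fl{w/L}}$. The lemma follows from $1-\cos\pi\phi\ge\phi^2$.
\end{proof}

\end{document}
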